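\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\f}[1]{\mathbf{#1}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vw}{\mathbf{v}\mathbf{w}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scalar}[2]{\langle #1,#2\rangle}
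\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Self-consistent equations for mean-field random matrices by resampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of He, Knowles, and Rosenthal on the isotropic and averaged self-consistent equations for mean-field random matrices with arbitrary expectation. Resampling one entry at a time exhibits the error in the equation as a discrete divergence plus an explicit remainder. The averaged bound then follows from an elementary inequality for divergences, and the isotropic bound from one summation by parts. The proof uses no cumulant expansion, treats real and complex matrices together, and gives slightly stronger bounds.
\end{abstract}

\section{Introduction}

\subsection{Overview}
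Fine information on the eigenvalues and eigenvectors of an $N\times N$ Hermitian random matrix $W$ is usually extracted from its Green function
\[
G(z):=(W-z)^{-1}\,,\qquad z=E+\ii\eta\,,\quad \eta>0\,.
\]
A \emph{local law} says that $G$ is close to a deterministic matrix $M$ as soon as $\eta\gg N^{-1}$. It is called \emph{isotropic} if it controls $\scalar{\f v}{(G-M)\f w}$ for deterministic vectors $\f v,\f w$, and \emph{averaged} if it controls normalized traces. Write $W=H+A$ with $A=\E W$. Then $M$ solves the self-consistent equation $\Pi(M)=0$, where
\begin{equation}\label{def_Pi}
\Pi(M):=I+zM+\cS(M)M-AM\,,\qquad \cS(M):=\E[HMH]\,.
\end{equation}
The classical route to a local law has a stochastic step, which shows that $\Pi(G)$ is small, and a deterministic step, which deduces from this that $G-M$ is small.

He, Knowles, and Rosenthal \cite[Theorem 1.5]{HKR} carried out the stochastic step for matrices with independent entries, variances $O(N^{-1})$, and arbitrary expectation. Their proof consists of three cumulant expansions of arbitrarily high order: one for $\scalar{\f v}{\Pi(G)\f w}$, one for $\tr B\Pi(G)$, and one for an auxiliary matrix $Q$ that arises in the second expansion and carries a further cancellation. These rely on inductive bounds for derivatives of all orders, a separate analysis of several families of borderline terms, and a truncation argument for the remainders.

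In this paper we give a different proof of their theorem. It is simpler in the following respects.
\begin{enumerate}
\item The averaged bound, which is the harder half of \cite{HKR}, reduces to one sum of squares that is evaluated by the Ward identity. The matrix $Q$, its cancellation, and two of the three moment computations disappear.
\item The Green function is expanded to second order only, by an exact identity. There are no cumulants, higher derivatives, or truncations, and no bound on $\norm H$ is needed.
\item Real and complex entries are handled by the same lines.
\end{enumerate}

The gain of a square in the averaged bound is known as fluctuation averaging. It has traditionally been obtained by expanding high moments, using Schur's complement formula \cite{EYY,EKY} or cumulants. Bounds on $\Pi(G)$ for correlated entries were proved in \cite{EKS} by a multivariate cumulant expansion, and a leaner cumulant expansion for Wigner matrices appears in \cite{CES}. More recently, local laws have been derived from characteristic flows \cite{SW,EHR,CEH,HK}. These arguments estimate $G-M$ directly, under further assumptions on the model. As far as we know they do not yield the theorem considered here, which allows any mean-field variance profile, however degenerate.

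Let us describe the proof and the origin of its ingredients. Let $\sigma_\alpha$ exchange the entry of $H$ at $\alpha=\{i,j\}$ with an independent copy, and let $D_\alpha=(1-\sigma_\alpha)/2$. Up to a small remainder and an average over the copies, $\Pi(G)$ is the divergence $2\sum_\alpha D_\alpha(H_\alpha G)$, where $H_\alpha$ is the part of $H$ at $\alpha$ (Lemma \ref{lem:identity}). The main point is that \emph{all} moments of a divergence $\sum_\alpha D_\alpha Y_\alpha$ are controlled by the sum of the squares of the second differences $D_\alpha D_\beta Y_\alpha$ (Lemma \ref{lem:div}). For $\tr B\Pi(G)$ these differences have the size of $N^{-1}G_{jk}(GB)_{li}$. All four indices are summed, so the Ward identity gives the optimal bound at once.

The divergence inequality itself is not new. It is a discrete form of Meyer's inequality \cite{Mey}, and a version without the logarithm follows from the Riesz transform estimates on the discrete cube of Lust-Piquard and Ben Efraim \cite{LP,BL}, as extended by Ivanisvili and Volberg \cite[Section 6]{IV}. We were led to it by the inequality of Bousquet, Klochkov, and Zhivotovskiy \cite{BKZ} (see also \cite{NN}), which requires a uniform bound on each difference. Since a logarithm costs us nothing, we can prove what we need in Section \ref{sec:div} by a standard $L^p$ energy estimate. We are not aware of an earlier use of such an inequality for fluctuation averaging.

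For the isotropic bound we keep two ideas of \cite{HKR}. The variation of $\Pi(G)$ is expressed through $\Pi(G)$ itself, which makes the estimate self-improving, and sums against $\f v$ are performed before absolute values are taken. The cumulant expansion is replaced with Stein's exchangeable pairs, used for moment bounds as by Chatterjee \cite{Cha}. For earlier uses of Stein-type moment bounds and of resampling in local laws, see \cite{GT,BKY}.

\paragraph{Conventions.}
Quantities may depend on $N$ and $z$ unless they are called fixed or constant, and $N$ is always large enough. We write $\scalar{\f x}{\f y}=\f x^*\f y$ and $\abs{\f x}$ for the Euclidean scalar product and norm, $\norm B$ for the operator norm, and $\underline B:=N^{-1}\tr B$. For a random variable or vector $Z$ we set $\norm Z_p:=(\E\abs Z^p)^{1/p}$.

\subsection{Basic definitions}
Let $A\in\C^{N\times N}$ be any deterministic Hermitian matrix and $G:=(H+A-z)^{-1}$, where $H$ is as follows.

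\begin{assumption}\label{ass:H}
The random matrix $H\in\C^{N\times N}$ is Hermitian, and its entries $H_{ij}$, $i\le j$, are independent and centred. For each fixed $p$ we have $\max_{i,j}\norm{H_{ij}}_p=O_p(N^{-1/2})$.
\end{assumption}

High-probability bounds are expressed in the notation of \cite{EKY,HKR}.

\begin{definition}[Stochastic domination]
Let $X$ and $Y\ge0$ be random variables depending on $N$ and possibly on further parameters. We write $X\prec Y$, or $X=O_\prec(Y)$, if for all fixed $\varepsilon,D>0$ we have $\P(\abs X>N^\varepsilon Y)\le N^{-D}$ for $N\ge N_0(\varepsilon,D)$, uniformly in the parameters. For a matrix $X$, the notation $X=O_\prec(Y)$ means that $\scalar{\f v}{X\f w}\prec Y$ uniformly in deterministic unit vectors $\f v,\f w\in\C^N$.
\end{definition}

\subsection{The self-consistent equation}
Fix $\tau>0$ and let
\[
\f D:=\{E+\ii\eta:\abs E\le\tau^{-1},\ N^{-1+\tau}\le\eta\le\tau^{-1}\}\,.
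\]
Let $\cS$ and $\Pi$ be the deterministic maps \eqref{def_Pi}, and write $\im M:=(M-M^*)/2\ii$.

\begin{theorem}[Self-consistent equation for $G$]\label{thm:main}
Let $H$ satisfy Assumption \ref{ass:H} and let $z\in\f D$. Suppose that $G-M=O_\prec(\phi)$ at $z$, where $M\in\C^{N\times N}$ and $\phi\in[N^{-1},N^{\tau/10}]$ are deterministic and $\norm M=O(1)$. Set
\[
\zeta:=\sqrt{\frac{\norm{\im M}+\phi+\eta}{N\eta}}\,.
\]
Then at $z$ we have
\begin{enumerate}
\item $\Pi(G)=O_\prec\bigl((1+\phi)^2\zeta\bigr)$;
\item $\underline{B\Pi(G)}=O_\prec\bigl(\zeta^2+(1+\phi)^4N^{-1}\bigr)$ for every deterministic $B\in\C^{N\times N}$ with $\norm B=O(1)$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite[Theorem 1.5]{HKR}, $M$ is the solution of $\Pi(M)=0$ with $\im M\ge0$, and the two bounds are $(1+\phi)^3\zeta$ and $(1+\phi)^6\zeta^2$. Since $\zeta^2\ge N^{-1}$, Theorem \ref{thm:main} contains that result. In particular, it can replace it in the derivation of the local law for Wigner matrices with arbitrary expectation in \cite[Section 4]{HKR}, which we do not repeat.
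\end{remark}

\section{Preliminaries}

From now on we work under the assumptions of Theorem \ref{thm:main}.

\paragraph{Additional notation.}
For a matrix $U$ we write $U_{\f x\f y}:=\scalar{\f x}{U\f y}$, and an index $i$ in place of a vector stands for the basis vector $\f e_i$. Since $I+zG-AG=HG$, the matrix to be estimated is
\[
\Pi\equiv\Pi(G)=(H+\cS(G))G\,.
\]
We abbreviate
\[
\gamma:=1+\phi\,,\qquad \kappa:=\gamma N^{-1/2}\,,\qquad \theta:=\gamma^2\zeta\,.
\]
We may assume $\tau\le1$, as otherwise $\f D$ is empty for large $N$. Using also $\zeta\ge N^{-1/2}$, we then have
\begin{equation}\label{param}
\kappa\le N^{-1/3}\,,\qquad \gamma\kappa\le\theta\,.
\end{equation}

\paragraph{Stochastic domination and moments.}
By a union bound, $\prec$ is preserved under products of boundedly many factors, and under sums and maxima of $N^{O(1)}$ terms. We pass between $\prec$ and moments as follows.

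\begin{lemma}\label{lem:moments}
Let $Y\ge N^{-O(1)}$ be deterministic, and suppose that $\norm Z_p\le N^{O_p(1)}$ for all fixed $p$. Then $Z\prec Y$ if and only if $\norm Z_p\prec Y$ for all fixed $p$. In that case, any conditional expectation of $Z$ is also $O_\prec(Y)$.
\end{lemma}
\begin{proof}
One direction is Markov's inequality. The other follows from
\[
\E\abs Z^p\le(N^\varepsilon Y)^p+\norm Z_{2p}^p\,\P(\abs Z>N^\varepsilon Y)^{1/2}\,.
\]
Conditional expectations do not increase $\norm\cdot_p$.
\end{proof}

The polynomial moment bound will always hold, by $\norm G\le\eta^{-1}\le N$ and Assumption \ref{ass:H}.

\paragraph{Ward identity.}
From $G-G^*=2\ii\eta\,G^*G$ we get $\abs{G\f x}^2=\eta^{-1}\im G_{\f x\f x}$. For deterministic $\f x$ with $\abs{\f x}=O(1)$ we have $\im G_{\f x\f x}\prec\norm{\im M}+\phi$, and therefore
\begin{equation}\label{ward}
\frac1N\sum_r\abs{G_{r\f x}}^2\prec\zeta^2\,,\qquad \frac1N\sum_r\abs{G_{r\f x}}\prec\zeta\,.
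\end{equation}

\paragraph{Resampling.}
The letters $\alpha,\beta$ run over the $n:=N(N+1)/2$ unordered pairs $\{i,j\}$ of indices, where $i=j$ is allowed. For $\alpha=\{i,j\}$, let $H_\alpha$ agree with $H$ at $(i,j)$ and $(j,i)$ and vanish elsewhere, so that $H=\sum_\alpha H_\alpha$.

Let $H'$ be an independent copy of $H$, and let $\E'$ denote the expectation over $H'$ alone. On the probability space of pairs $(H,H')$, let $\sigma_\alpha$ exchange $H_\alpha$ and $H'_\alpha$. The maps $\sigma_\alpha$ are commuting, measure-preserving involutions. For any function $Z$ of $(H,H')$ we set
\[
Z^\alpha:=Z\circ\sigma_\alpha\,,\qquad Z^{\alpha\beta}:=(Z^\alpha)^\beta\,,\qquad D_\alpha Z:=\tfrac12(Z-Z^\alpha)\,.
\]
Thus the $D_\alpha$ are commuting orthogonal projections in $L^2$. With $K_\alpha:=H'_\alpha-H_\alpha$ we have $H^\alpha=H+K_\alpha$, and the resolvent identity reads
\begin{equation}\label{res}
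G^\alpha-G=-G^\alpha K_\alpha G=-GK_\alpha G^\alpha\,.
\end{equation}
Both parts of the theorem start from the following identity.

\begin{lemma}\label{lem:identity}
With $\cR_\alpha:=H'_\alpha GK_\alpha G^\alpha K_\alpha G$ we have
\begin{equation}\label{identity}
\Pi=\E'\sum_\alpha\bigl(H_\alpha G-H'_\alpha G^\alpha+\cR_\alpha\bigr)=\E'\sum_\alpha\bigl(2D_\alpha(H_\alpha G)+\cR_\alpha\bigr)\,.
\end{equation}
\end{lemma}
\begin{proof}
Two applications of \eqref{res} give $\cR_\alpha-H'_\alpha G^\alpha=H'_\alpha GK_\alpha G-H'_\alpha G$. As $H'_\alpha$ is centred, applying $\E'$ leaves $\E'[H'_\alpha GH'_\alpha]G$. By independence, these terms sum to $\E'[H'GH']G=\cS(G)G$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Preliminary estimates}
For $\alpha=\{i,j\}$, each of $H_\alpha$, $H'_\alpha$, $K_\alpha$ is a linear combination of $\f e_i\f e_j^*$ and $\f e_j\f e_i^*$ with coefficients $O_\prec(N^{-1/2})$. Products containing these matrices are always estimated by inserting this representation. By assumption $G=O_\prec(\gamma)$, and $G^\alpha$ and $G^{\alpha\beta}$ have the same law as $G$. Together with \eqref{res} and $G^{\alpha\beta}-G=(G^\alpha-G)^\beta+(G^\beta-G)$, this gives
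\begin{equation}\label{apriori}
\widetilde G=O_\prec(\gamma)\,,\qquad \widetilde G-G=O_\prec(\gamma\kappa)\qquad\text{for }\widetilde G\in\{G,G^\alpha,G^{\alpha\beta}\}\,,
\end{equation}
uniformly in $\alpha,\beta$. Theorem \ref{thm:main} consists of the next two statements, whose proofs are independent of each other.

\begin{proposition}\label{prop:iso}
We have $\Pi=O_\prec(\theta)$.
\end{proposition}

\begin{proposition}\label{prop:av}
If $B$ is deterministic and $\norm B=O(1)$, then $\tr B\Pi\prec N\xi^2$, where $\xi:=\zeta+\gamma\kappa$.
\end{proposition}

\subsection{Proof of Proposition \ref{prop:iso}}
Let $\f v,\f w$ be deterministic unit vectors, and set
\[
X:=\Pi_{\vw}\,,\qquad \delta_\alpha:=X^\alpha-X\,,\qquad F_\alpha:=(H'_\alpha G^\alpha)_{\vw}\,,\qquad f_\alpha:=(H'_\alpha G)_{\vw}\,.
\]
We measure the contribution of $\alpha=\{i,j\}$ by the two weights
\[
b_\alpha:=\frac{(\abs{v_i}+\abs{v_j})(\abs{G_{i\f w}}+\abs{G_{j\f w}})}{\sqrt N}\,,\qquad
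a_\alpha:=\frac{\abs{v_iG_{j\f w}}+\abs{v_jG_{i\f w}}}{\sqrt N}+\kappa b_\alpha\,.
\]
Cauchy--Schwarz and \eqref{ward} give $\sum_\alpha b_\alpha\le4\sqrt N\abs{G\f w}\prec N\zeta$, and \eqref{apriori} gives $\sum_\alpha b_\alpha^2\prec\gamma^2$. Hence, by \eqref{param} and \eqref{ward},
\begin{equation}\label{weights}
\kappa b_\alpha\le a_\alpha\le2b_\alpha\,,\qquad \sum_\alpha a_\alpha^2\prec\theta^2\,,\qquad \kappa^2\sum_\alpha b_\alpha\prec\theta\,.
\end{equation}
From \eqref{res} and \eqref{apriori} we read off
\begin{equation}\label{F_bounds}
F_\alpha-f_\alpha\prec\kappa b_\alpha\,,\qquad \abs{(H_\alpha G)_{\vw}}+\abs{f_\alpha}+\abs{F_\alpha}\prec a_\alpha\,,\qquad (\cR_\alpha)_{\vw}\prec\kappa^2b_\alpha\,.
\end{equation}
In particular, \eqref{identity} and Lemma \ref{lem:moments} give the rough bound $\Pi=O_\prec(N\theta)$. The next lemma allows us to improve it.

\begin{lemma}\label{lem:iso}
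Suppose that $\Pi=O_\prec(\lambda)$ for a deterministic $\lambda\in[\theta,N\theta]$, and let $\mu:=(\theta\lambda^2)^{1/3}$. Then
\begin{enumerate}
\item $\sum_\alpha\abs{F_\alpha}\abs{\delta_\alpha}^2\prec\mu^3$ and $\max_\alpha\abs{\delta_\alpha}\prec\mu$;
\item $\E'\sum_\alpha F_\alpha\delta_\alpha\prec\theta\lambda$ and $\E'\sum_\alpha\overline{F_\alpha}\,\delta_\alpha\prec\theta\lambda$.
\end{enumerate}
\end{lemma}

We first deduce the proposition. Fix an even $p\ge4$ and let $\psi(x):=\abs x^{p-2}\bar x$. Since $\sigma_\alpha$ preserves the measure, $\E[(H_\alpha G)_{\vw}\psi(X)]=\E[F_\alpha\psi(X^\alpha)]$. As $X$ does not depend on $H'$, the identity \eqref{identity} gives
\[
\E\abs X^p=\E[X\psi(X)]=\E\sum_\alpha(\cR_\alpha)_{\vw}\,\psi(X)+\E\sum_\alpha F_\alpha\bigl(\psi(X+\delta_\alpha)-\psi(X)\bigr)\,.
\]
In the first term, $\sum_\alpha(\cR_\alpha)_{\vw}\prec\theta$ by \eqref{weights} and \eqref{F_bounds}. In the second we use
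\[
\psi(X+\delta)-\psi(X)=\partial\psi(X)\,\delta+\bar\partial\psi(X)\,\bar\delta+O_p\bigl(\abs\delta^2(\abs X+\abs\delta)^{p-3}\bigr)\,,
\]
where both derivatives are $O_p(\abs X^{p-2})$ and do not depend on $H'$. Under the hypothesis of Lemma \ref{lem:iso}, H\"older's inequality and Lemma \ref{lem:moments} now yield
\[
\norm X_p^p\prec\theta\norm X_p^{p-1}+\theta\lambda\norm X_p^{p-2}+\mu^3(\norm X_p+\mu)^{p-3}\le3\mu(\norm X_p+\mu)^{p-1}\,,
\]
because $\theta\le\mu$ and $\theta\lambda\le\mu^2$. Hence $\norm X_p\prec\mu$ for every fixed $p$, uniformly in $\f v,\f w$. We have shown that
\[
\Pi=O_\prec(\lambda)\qquad\Longrightarrow\qquad\Pi=O_\prec(\theta^{1/3}\lambda^{2/3})
\]
for $\lambda\in[\theta,N\theta]$. Starting from $\lambda=N\theta$, we get $\Pi=O_\prec(N^{(2/3)^k}\theta)$ for every fixed $k$, which is Proposition \ref{prop:iso}.

\begin{proof}[Proof of Lemma \ref{lem:iso} (i)]
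Define the deterministic matrices $T_r:=N\,\E[H_{\f vr}H]$ for $1\le r\le N$. By the definition of $\cS$, for any matrices $U,V$,
\begin{equation}\label{S_T}
(\cS(U)V)_{\vw}=\frac1N\sum_r(UT_rV)_{r\f w}\,.
\end{equation}
By independence, $T_r$ vanishes outside its $r$-th row and column, where $(T_r)_{ri}=N\bar v_i\,\E\abs{H_{ir}}^2$ and $(T_r)_{ir}=N\bar v_i\,\E H_{ir}^2$. Therefore
\begin{equation}\label{T_rank}
T_r=\f x_r\f e_r^*+\f e_r\f y_r^*
\end{equation}
with deterministic vectors $\f x_r,\f y_r$ of norm $O(1)$. By \eqref{apriori} it follows that
\begin{equation}\label{GTG}
GT_rG=O_\prec(\gamma^2)\,,\qquad G^\alpha T_rG^\alpha-GT_rG=O_\prec(\gamma^2\kappa)\,.
\end{equation}

Next, $\Pi^\alpha=K_\alpha G^\alpha+\cS(G^\alpha-G)G^\alpha+(H+\cS(G))G^\alpha$, and by \eqref{res} the last term equals $\Pi-\Pi K_\alpha G^\alpha$. Using \eqref{res} and \eqref{S_T} in the middle term, we find
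\[
\delta_\alpha=\bigl((I-\Pi)K_\alpha G^\alpha\bigr)_{\vw}-\frac1N\sum_r(GK_\alpha G^\alpha T_rG^\alpha)_{r\f w}\,.
\]
We compare $\delta_\alpha$ with $\ell(K_\alpha)$, where
\[
\ell(U):=\bigl((I-\Pi)UG\bigr)_{\vw}-\frac1N\sum_r(GUGT_rG)_{r\f w}
\]
is a complex linear functional that does not depend on $H'$. For deterministic $\f x,\f y$ of norm $O(1)$, the hypothesis on $\Pi$, \eqref{ward}, \eqref{GTG}, and $\gamma^2\zeta\le\lambda$ give
\begin{equation}\label{ell}
\ell(\f x\f y^*)=\bigl(\scalar{\f v}{\f x}-\Pi_{\f v\f x}\bigr)G_{\f y\f w}-\frac1N\sum_rG_{r\f x}(GT_rG)_{\f y\f w}
=\scalar{\f v}{\f x}G_{\f y\f w}+O_\prec(\gamma\lambda)\,.
\end{equation}
In particular $\ell(K_\alpha)\prec a_\alpha+\kappa\lambda$. Moreover,
\[
\ell(K_\alpha)-\delta_\alpha=(K_\alpha G^\alpha K_\alpha G)_{\vw}+\bigl(\Pi K_\alpha(G^\alpha-G)\bigr)_{\vw}+\frac1N\sum_r\bigl(GK_\alpha(G^\alpha T_rG^\alpha-GT_rG)\bigr)_{r\f w}\,.
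\]
By \eqref{apriori}, \eqref{ward}, and \eqref{GTG}, the three terms are dominated by $\kappa b_\alpha$, $\kappa^2\lambda$, and $N^{-1/2}\kappa\theta\le\kappa^2\lambda$, respectively. Thus
\begin{equation}\label{delta}
\delta_\alpha-\ell(K_\alpha)\prec\kappa b_\alpha+\kappa^2\lambda\,,\qquad \delta_\alpha\prec a_\alpha+\kappa\lambda\,.
\end{equation}
With \eqref{weights} and \eqref{F_bounds} we conclude that
\[
\sum_\alpha\abs{F_\alpha}\abs{\delta_\alpha}^2\prec\sum_\alpha\bigl(a_\alpha^3+\kappa^2b_\alpha\lambda^2\bigr)\prec\theta^3+\theta\lambda^2\le2\mu^3\,.
\]
Finally, $\max_\alpha\abs{\delta_\alpha}\prec\theta+\kappa\lambda\le2\mu$, since $\kappa^3\lambda\le\lambda/N\le\theta$ by \eqref{param}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:iso} (ii)]
By \eqref{weights}, \eqref{F_bounds}, and \eqref{delta}, replacing $F_\alpha$ with $f_\alpha$ and $\delta_\alpha$ with $\ell(K_\alpha)$ changes either sum by at most
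\[
\sum_\alpha\bigl(\abs{F_\alpha-f_\alpha}\abs{\delta_\alpha}+\abs{f_\alpha}\abs{\delta_\alpha-\ell(K_\alpha)}\bigr)\prec\sum_\alpha\bigl(a_\alpha^2+\kappa^2b_\alpha\lambda\bigr)\prec\theta\lambda\,.
\]
By Lemma \ref{lem:moments} this bound survives $\E'$. Since $\ell$ is linear and $K_\alpha$ is Hermitian, the two quantities that remain are $\ell(V)$ and $\ell(V^*)$, where
\[
V:=\E'\sum_\alpha f_\alpha K_\alpha=\E'\bigl[(H'G)_{\vw}H'\bigr]=\frac1N\sum_rG_{r\f w}T_r\,.
\]
Both $T_r$ and $T_r^*$ have the form \eqref{T_rank}. Hence \eqref{ell}, Cauchy--Schwarz, and \eqref{ward} give
\[
\abs{\ell(V)}+\abs{\ell(V^*)}\prec\frac1N\sum_r\abs{G_{r\f w}}\bigl(\abs{G_{r\f w}}+\gamma\abs{v_r}+\gamma\lambda\bigr)\prec\zeta(\zeta+\kappa+\gamma\lambda)\le3\theta\lambda\,.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:av}}
We use the following general inequality, which is proved in Section \ref{sec:div}.

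\begin{lemma}[Divergence inequality]\label{lem:div}
For $2\le p<\infty$ and any complex random variables $Y_\alpha\in L^p$,
\[
\Bigl\|\sum_\alpha D_\alpha Y_\alpha\Bigr\|_p\le p^2(1+\log n)\,\Bigl\|\Bigl(\sum_{\alpha,\beta}\abs{D_\alpha D_\beta Y_\alpha}^2\Bigr)^{1/2}\Bigr\|_p\,.
\]
\end{lemma}

Take $Y_\alpha:=\tr(H_\alpha GB)$. By \eqref{identity},
\[
\tr B\Pi=\E'\Bigl[2\sum_\alpha D_\alpha Y_\alpha+\sum_\alpha\tr(\cR_\alpha B)\Bigr]\,.
\]
In view of Lemmas \ref{lem:moments} and \ref{lem:div}, it is enough to show that
\begin{equation}\label{av_goal}
\sum_{\alpha,\beta}\abs{D_\alpha D_\beta Y_\alpha}^2\prec N^2\xi^4\,,\qquad \sum_\alpha\abs{\tr(\cR_\alpha B)}\prec N\xi^2\,.
\end{equation}
Define
\[
g_{ij}=g_{ji}:=\abs{G_{ij}}+\abs{G_{ji}}+\abs{(GB)_{ij}}+\abs{(GB)_{ji}}+\gamma\kappa\,.
\]
By \eqref{ward} with $\f x=\f e_j$ and $\f x=B\f e_j$, we have $\sum_{i,j}g_{ij}^2\prec N^2\xi^2$. For each $\widetilde G$ as in \eqref{apriori}, the $(i,j)$ entries of $\widetilde G$ and $\widetilde GB$ are both $O_\prec(g_{ij})$ and $O_\prec(\gamma)$.

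Let $\alpha=\{i,j\}$ and $\beta=\{k,l\}$. If $\beta=\alpha$, then $D_\alpha D_\beta Y_\alpha=D_\alpha Y_\alpha\prec N^{-1/2}g_{ij}$. If $\beta\ne\alpha$, then by \eqref{res}
\[
4D_\alpha D_\beta Y_\alpha=\tr(H_\alpha G^\beta K_\beta GB)-\tr(H'_\alpha G^{\alpha\beta}K_\beta G^\alpha B)\prec\frac{g_{jk}g_{li}+g_{jl}g_{ki}}N\,.
\]
Since $N\xi^2\ge1$, we obtain the first bound of \eqref{av_goal}:
\[
\sum_{\alpha,\beta}\abs{D_\alpha D_\beta Y_\alpha}^2\prec\frac1N\sum_{i,j}g_{ij}^2+\Bigl(\frac1N\sum_{i,j}g_{ij}^2\Bigr)^2\prec N^2\xi^4\,.
\]

For the second bound, write
\[
\tr(\cR_\alpha B)=\sum(H'_\alpha)_{i_1j_1}\,G_{j_1i_2}\,(K_\alpha)_{i_2j_2}\,G^\alpha_{j_2i_3}\,(K_\alpha)_{i_3j_3}\,(GB)_{j_3i_1}\,,
\]
where each pair $(i_s,j_s)$ ranges over $\{(i,j),(j,i)\}$. In each term two of the three pairs coincide. They are neighbours in the cyclic order, so the factor between them has indices $(i,j)$ or $(j,i)$. Hence $\tr(\cR_\alpha B)\prec N^{-3/2}\gamma^2g_{ij}$, and by Cauchy--Schwarz the sum over $\alpha$ is dominated by $N^{1/2}\gamma^2\xi=N\gamma\kappa\xi\le N\xi^2$. This proves \eqref{av_goal}, and with it Proposition \ref{prop:av}.

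\subsection{Proof of Lemma \ref{lem:div}}\label{sec:div}
We only use that the $\sigma_\alpha$ are $n$ commuting, measure-preserving involutions. Let $L:=\sum_\alpha D_\alpha$, acting componentwise on random vectors. We have $L=\frac n2(1-P)$, where $PZ:=\frac1n\sum_\alpha Z^\alpha$ is a contraction of $L^p$. By the Neumann series, for $t>0$ the operator
\[
J_t:=(t+L)^{-1}
\]
exists on $L^p$, has norm at most $1/t$, and commutes with every $D_\alpha$.

\begin{lemma}\label{lem:energy}
For $2\le p<\infty$, $t>0$, and random vectors $U_\alpha\in L^p$ with values in any $\C^d$,
\[
\Bigl\|J_t\sum_\alpha D_\alpha U_\alpha\Bigr\|_p\le\frac p{\sqrt t}\,\Bigl\|\Bigl(\sum_\alpha\abs{D_\alpha U_\alpha}^2\Bigr)^{1/2}\Bigr\|_p\,.
\]
\end{lemma}
\begin{proof}
For $x,y\in\C^d$ write $x\cdot y:=\re\scalar xy$ and $\Psi(x):=\abs x^{p-2}x$. With $m:=\abs x^{p-2}+\abs y^{p-2}$ we have
\begin{equation}\label{elementary}
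\abs{\Psi(x)-\Psi(y)}\le pm\abs{x-y}\,,\qquad (x-y)\cdot(\Psi(x)-\Psi(y))\ge\frac m2\abs{x-y}^2\,.
\end{equation}
The first bound is the mean value inequality. In the second, the left side minus the right side equals $\frac12(\abs x^{p-2}-\abs y^{p-2})(\abs x^2-\abs y^2)\ge0$.

Let $u:=J_t\sum_\alpha D_\alpha U_\alpha$, so that $tu=\sum_\alpha D_\alpha(U_\alpha-u)$. We pair this equation with $\Psi(u)$ and use that $D_\alpha$ is a symmetric projection. With $m_\alpha:=\abs u^{p-2}+\abs{u^\alpha}^{p-2}$, we get from \eqref{elementary}
\begin{align*}
t\,\E\abs u^p&=\sum_\alpha\E\bigl[(D_\alpha U_\alpha-D_\alpha u)\cdot D_\alpha\Psi(u)\bigr]\\
&\le\sum_\alpha\E\Bigl[m_\alpha\Bigl(p\abs{D_\alpha U_\alpha}\abs{D_\alpha u}-\frac12\abs{D_\alpha u}^2\Bigr)\Bigr]
\le\frac{p^2}2\sum_\alpha\E\bigl[m_\alpha\abs{D_\alpha U_\alpha}^2\bigr]\,.
\end{align*}
Since $\abs{D_\alpha U_\alpha}$ is invariant under $\sigma_\alpha$, the last expression equals $p^2\,\E\bigl[\abs u^{p-2}\sum_\alpha\abs{D_\alpha U_\alpha}^2\bigr]$. The claim follows from H\"older's inequality.
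\end{proof}

Now let $Z:=\sum_\alpha D_\alpha Y_\alpha$ and $\Lambda:=\bigl\|(\sum_{\alpha,\beta}\abs{D_\alpha D_\beta Y_\alpha}^2)^{1/2}\bigr\|_p$. From $\frac{\dd}{\dd t}(tJ_t)=LJ_t^2$ and $1=nJ_n+J_nL$ we get
\begin{equation}\label{decomp}
Z=J_1Z+\int_1^nLJ_t^2Z\,\dd t+J_nLZ\,.
\end{equation}
Lemma \ref{lem:energy} and $D_\alpha=D_\alpha^2$ give $\norm{J_1Z}_p\le p\Lambda$. As $LZ=\sum_{\alpha,\beta}D_\alpha D_\beta Y_\alpha$ has $n^2$ terms, Cauchy--Schwarz gives $\norm{J_nLZ}_p\le n^{-1}\norm{LZ}_p\le\Lambda$. For the integrand, note that
\[
LJ_t^2Z=J_t\sum_\beta D_\beta(J_tZ)\,,\qquad (D_\beta J_tZ)_\beta=J_t\sum_\alpha D_\alpha U_\alpha\quad\text{with}\quad U_\alpha:=(D_\beta Y_\alpha)_\beta\in\C^n\,.
\]
Applying Lemma \ref{lem:energy} first with $d=1$ and then with $d=n$, we find
\[
\norm{LJ_t^2Z}_p\le\frac p{\sqrt t}\,\bigl\|(D_\beta J_tZ)_\beta\bigr\|_p\le\frac{p^2}t\,\Lambda\,.
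\]
By \eqref{decomp}, $\norm Z_p\le(p+p^2\log n+1)\Lambda\le p^2(1+\log n)\Lambda$. This proves Lemma \ref{lem:div} and completes the proof of Theorem \ref{thm:main}.

\end{document}
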